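\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}

\begin{document}

\title{General projections, rational tails and curves of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $L$ be a very ample line bundle of degree $d$ on $C$. For $3\leq r<h^0(L)$, a general choice of $r+1$ sections of $L$ embeds $C$ as a curve $X\subset \PP^r$, the \emph{general projection} of $(C,L)$. One says that $X$ has \emph{maximal rank} if each of the restriction maps
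$$H^0(\OO_{\PP^r}(m))\longrightarrow H^0(\OO_X(m))$$
is injective or surjective. For a \emph{general} pair $(C,L)$ this is part of the Maximal Rank Conjecture. It was proved by Hirschowitz for rational space curves \cite{Hi}, by Ballico and Ellia for nonspecial curves \cite{BE4}, and by Larson in general \cite{La}.

Hartshorne's projection problem asks the same question for an \emph{arbitrary} projectively normal curve (cf. \cite{Ha}). Some restriction is needed (see Remark \ref{scroll}). Ballico and Ellia showed that the answer is affirmative once $d$ exceeds a bound depending on $g$ and $r$ (cf. \cite{BE2}, \cite{BE3}), which leaves the question of how large the degree has to be. To our knowledge no bound linear in $g$ was known. We determine the order of growth of the threshold in every projective space.

\begin{theorem}\label{main}
For every $r\geq 3$ there is a constant $c(r)$ with the following property. If $C$ is any smooth curve of genus $g$ and $L$ is any line bundle on $C$ of degree $d\geq c(r)(g+1)$, then the general projection $X\subset \PP^r$ of $(C,L)$ has maximal rank. That is, for all $m\geq 1$,
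$$h^0(\cI_X(m))=\max\Bigl\{0,\ \binom{m+r}{r}-(md+1-g)\Bigr\}.$$
\end{theorem}

No sublinear bound is possible, since a hyperelliptic curve of genus $g\geq 2$ has no embedding of degree less than $g+3$. On the other hand our constant is large and we do not compute it. In particular we do not reach canonical curves or the range $d\geq 2g+1$ (see Question \ref{sharp}). Linearity does give a statement independent of the genus:

\begin{corollary}
If $k\geq 3c(r)/2$, the general projection to $\PP^r$ of the $k$-canonical model of every smooth curve of genus at least $2$ has maximal rank.
\end{corollary}

Since $C$ is fixed, it cannot be broken into curves of smaller genus. One can still let the linear series acquire a base point, which produces a rational tail (cf. \cite{BE1}). In this way Theorem \ref{main} is reduced to the following result.

\begin{theorem}\label{tail}
For every $r\geq 3$ there are constants $e_0$ and $c_0$ with the following property. Let $X\subset\PP^r$ be the general projection of any curve of genus $g$ with any line bundle of degree $e\geq 4g+e_0$, and let $x\in X$. If $T$ is a general rational curve through $x$ of degree at least $c_0e$, then $X\cup T$ has maximal rank.
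\end{theorem}

The proof is an induction on $m$ by the Horace method of \cite{Hi} and \cite{HH}, and the difficulty is to start it early enough. A curve of degree $d$ is tested against forms of degree about $d^{1/(r-1)}$, so the induction must begin at $m=O(e^{1/(r-1)})$. The regularity bound of \cite{GLP}, which is linear in $e$, is far too weak for this. In Section 2 we prove a bound of the required order by differentiating the equations of $X$ with respect to the projection.

In the starting degree $m$, the curve $X$ still lies on a space of hypersurfaces of dimension of order $m^r$, about which we know very little. In Section 3 we show that general lines impose independent conditions on this space until only $O(m^2)$ hypersurfaces are left. In Sections 4 and 5 we remove this remainder and join the lines to the rational tail. The two theorems are proved in Section 6.

We write $N_r(m)=\binom{m+r}{r}$ for $m\geq0$ and $N_r(m)=0$ for $m<0$. A subscheme is called $\mu$-regular if its ideal sheaf is. All implied constants depend only on $r$.

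\section{Derivatives of equations and regularity}

In this section $L$ is a line bundle of degree $e\geq 4g+r$ on $C$. We set $R=\bigoplus_n H^0(L^n)$ and $S=\mathbb C[x_0,\ldots,x_r]$. A general element $f=(f_0,\ldots,f_r)\in R_1^{r+1}$ defines the general projection $X$ and a homomorphism $S\to R$. We denote its kernel by $I$ and its image by $B\cong S/I$.

\begin{lemma}\label{pres}
The $S$-module $R$ is generated by $R_0$ and $R_1$, and its minimal relations have degree at most $3$.
\end{lemma}

\begin{proof}
If $P\subset H^0(A)$ is a base point free pencil and $H^1(M\otimes A^{-1})=0$, then $P\cdot H^0(M)=H^0(M\otimes A)$ by the pencil trick. Write $L=A_1\otimes A_2$ with $\deg A_i\geq 2g+1$, and choose base point free pencils $P_i\subset H^0(A_i)$. Then $P_1R_1=H^0(L\otimes A_1)$ and $P_2P_1R_1=R_2$. Since $\dim P_1P_2\leq 4\leq r+1$, we get $\sum f_iR_1=R_2$ for some $f$, hence for general $f$. For $n\geq 2$ the pencil trick gives $f_0R_n+f_1R_n=R_{n+1}$.

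Finally, $R$ has depth $2$ and $H^1(L^n)=0$ for $n\geq 1$. It is therefore a $2$-regular module, which bounds the degrees of the relations.
\end{proof}

The generality of the projection is used through the next observation.

\begin{lemma}\label{deriv}
Fix $a\geq 1$ and let $f$ be general. If $F\in I_a$ and $G=\partial F/\partial x_i$, then $G(f)\cdot R\subset B$.
\end{lemma}

\begin{proof}
The map $S_a\to R_a$ has constant rank near $f$, so its kernels form a vector bundle there. Given $u\in R_1$, we can therefore extend $F$ to a family of forms $F_s$ such that $F_s(f_0,\ldots,f_i+su,\ldots,f_r)=0$. Differentiating at $s=0$ we find
$$u\,G(f)=-\dot F_0(f)\in B.$$
Thus $G(f)R_1\subset B$. Also $G(f)R_0\subset B$, and we conclude by Lemma \ref{pres}.
\end{proof}

For a point $p\in\PP^r\setminus X$, let $\nu_a(p)$ be the least multiplicity at $p$ of an element of $I_a$. It is a nonincreasing function of $a$. As in \cite{EKL}, differentiation in a family will lower multiplicities.

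\begin{lemma}\label{mult}
Fix $a$ and let $f$ be general. If $p\notin X$ and $0<\nu_a(p)<\infty$, then $\nu_{a+2}(p)<\nu_a(p)$.
\end{lemma}

\begin{proof}
Take $F\in I_a$ of multiplicity $\nu=\nu_a(p)$ at $p$, and a partial derivative $G$ of $F$ of multiplicity $\nu-1$. Let $P\to R$ be a minimal surjection from a graded free $S$-module. Let $K$ be its kernel and $\epsilon\in P$ the generator mapping to $1$.

By Lemma \ref{deriv}, multiplication by $G$ is an $S$-linear map $R\to S/I$ of degree $a-1$. We lift it to a homogeneous map $h:P\to S$ with $h(\epsilon)=G$. The ideal $h(K)$ lies in $I$, and by Lemma \ref{pres} it is generated in degrees at most $a+2$.

Choose a form $\Phi\in I$ with $\Phi(p)\neq 0$. Then $\Phi\epsilon\in K$, so $\Phi G\in h(K)$. Hence one of the generators of $h(K)$ has multiplicity at most $\nu-1$ at $p$. We multiply it by a power of a linear form not vanishing at $p$ to bring its degree to $a+2$.
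\end{proof}

We pass from equations to regularity by a vanishing theorem, in the manner of \cite{BEL}.

\begin{proposition}\label{reg}
If $e\geq 4g+r$, the general projection $X\subset \PP^r$ is $\mu(e)$-regular, where
$$\mu(e):=3(r-1)\bigl\lceil (r!\,e)^{1/(r-1)}\bigr\rceil.$$
\end{proposition}

\begin{proof}
Put $a=\lceil (r!\,e)^{1/(r-1)}\rceil$. Then $N_r(a)>ae+1\geq\dim R_a$, so $I_a\neq 0$ and $\nu_a(p)\leq a$ for all $p\notin X$. Lemma \ref{mult} gives $\nu_{3a}(p)=0$. The ideal sheaf $\mathfrak b$ generated by $I_{3a}$ therefore has zero set $X$.

Let $\lambda$ be the log canonical threshold of $\mathfrak b$ at the generic point of $X$. Since $\mathfrak b\subset\cI_X$, we have $\lambda\leq r-1$. The multiplier ideal $\cJ=\cJ(\mathfrak b^\lambda)$ is trivial outside $X$. At the generic point of $X$ it is nontrivial, and it is radical because the pair is log canonical there. Thus $\cJ\subset\cI_X$, and the quotient has finite support.

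As $\mathfrak b(3a)$ is globally generated, Nadel's theorem (cf. \cite{L}, Section 9.4) gives $H^i(\cJ(m))=0$ for $i>0$ and $m+r+1>3a\lambda$. It follows that $H^i(\cI_X(m))=0$ for $i>0$ and $m\geq 3a(r-1)-r$.
\end{proof}

\section{General lines and a fixed curve}

Here we study the conditions that general lines impose on the hypersurfaces through a given scheme. Throughout the section $r\geq 3$, the subscheme $Y\subset\PP^r$ is $\mu$-regular of dimension at most $1$, with $\mu\geq1$, and $W=H^0(\cI_Y(m))$. By the \emph{rank} of a subspace $W_0\subset W$ we mean the dimension of its restriction to a general line. We begin with a semistability property of $W$.

\begin{lemma}\label{slope}
There is a constant $\eta(r)>0$ such that the following holds when $\mu\leq\eta(r)m$. If $W_0\subset W$ has rank $c$, with $1\leq c\leq m$, then
$$\frac{\dim W_0}{c}\leq\frac{\dim W-\dim W_0}{m+1-c}.$$
\end{lemma}

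\begin{proof}
Put $v=m+1-c$. We take initial monomials for the reverse lexicographic order in general coordinates. The line $\ell=\{x_2=\cdots=x_r=0\}$ is then general, so $\mathrm{in}(W_0)$ contains exactly $c$ monomials in $x_0,x_1$.

By Galligo's theorem, $\mathrm{in}(W_0)$ is stable under replacing a variable in a monomial by one of smaller index (cf. \cite{E}, Section 15.9). Hence those $c$ monomials are $x_0^{m-i}x_1^i$ with $i<c$, and every monomial of $\mathrm{in}(W_0)$ is divisible by $x_0^v$. In particular $\dim W_0\leq N_r(c-1)$.

The line $\ell$ misses $Y$ and $\cI_Y(\mu)$ is globally generated, so two of its sections restrict to coprime forms on $\ell$. Consequently some section of $\cI_Y(2\mu)$ restricts to $x_1^{2\mu}$, and this is its initial monomial. So $\mathrm{in}(W)$ contains every monomial of degree $m$ divisible by $x_1^{2\mu}$. Counting those which are not divisible by $x_0^v$, we get
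$$\frac{\dim W-\dim W_0}{v}\geq\frac1v\sum_{i=0}^{v-1}N_{r-1}(m-2\mu-i).$$
The average on the right is a nonincreasing function of $v$.

We compare the two sides of the desired inequality in units of $m^{r-1}/r!$, up to errors which tend to zero uniformly as $\mu/m\to0$. If $v\leq m/2$, the left side is at most $1$ and the right side is at least $2(1-2^{-r})$. If $v>m/2$, the left side is at most $2^{1-r}$ and the right side is at least $1-2^{-r}$. In both cases the inequality holds once $\mu/m$ is small.
\end{proof}

The next proof uses the stationarity argument of \AA dlandsvik \cite{A}, Nenashev \cite{N}, and Blomenhofer and Casarotti \cite{BC}. In \cite{N} and \cite{BC} the ambient space is an irreducible representation. Lemma \ref{slope} takes the place of that hypothesis.

\begin{proposition}\label{lines}
If $\mu\leq\eta(r)m$, there is an integer $n$ such that $n$ general lines impose $n(m+1)$ independent conditions on $W$ and
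$$\dim W-n(m+1)\leq\binom{m+1}{2}.$$
\end{proposition}

\begin{proof}
For general lines $\ell_i$, let $W(\ell_1,\ldots,\ell_k)\subset W$ be the subspace of forms vanishing on them, and let $c_k$ be its rank. The sequence $c_0,c_1,\ldots$ is nonincreasing, bounded by $m+1$, and has sum $\dim W$. It is enough to show that no value $c$ with $1\leq c\leq m$ occurs twice.

Suppose that $c_k=c_{k+1}=c$, and let $\ell$ be a further general line. Then $W(\ell_1,\ldots,\ell_{k+1})$ has the same restriction to $\ell$ as each of the spaces obtained by omitting one $\ell_i$. Changing one line at a time, we see that $U(\ell):=W(\ell_1,\ldots,\ell_k)|_\ell$ does not depend on the general lines $\ell_1,\ldots,\ell_k$. The subspace
$$W_0:=\{F\in W: F|_\ell\in U(\ell)\mbox{ for general }\ell\}$$
therefore contains the general $W(\ell_1,\ldots,\ell_k)$ and has rank $c$.

For $i\leq k$, the forms of $W_0$ vanishing on $\ell_1,\ldots,\ell_{i-1}$ include $W(\ell_1,\ldots,\ell_{i-1},\ell_i',\ldots,\ell_k')$ for general lines $\ell'_j$. So $\ell_i$ imposes exactly $c$ conditions on them. It follows that
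$$\dim W_0=kc+\dim W(\ell_1,\ldots,\ell_k)>kc,$$
and also that $\dim W-\dim W_0\leq k(m+1-c)$. This contradicts Lemma \ref{slope}.
\end{proof}

\begin{remark}\label{union}
We shall apply this to unions. If $Y_1,Y_2$ have finite intersection and $Y_i$ is $\mu_i$-regular, then $Y_1\cup Y_2$ is $(\mu_1+\mu_2)$-regular. Indeed, the tensor product of linear resolutions of the sheaves $\cI_{Y_i}$ is exact outside a finite set, so $\cI_{Y_1}\otimes\cI_{Y_2}$ is $(\mu_1+\mu_2)$-regular (cf. \cite{L}, Section 1.8). The map from this sheaf to $\cI_{Y_1\cup Y_2}$ is an isomorphism outside a finite set, hence is surjective on higher cohomology.
\end{remark}

\section{Rational tails and hyperplanes}

We first fix the notation for the rest of the paper, and then carry out the induction for $r\geq4$. Let $X$ and $x$ be as in Theorem \ref{tail}, and put $\mu=\mu(e)$. Then
$$g\leq e\leq\mu^{r-1}=O(e).$$
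The constant $e_0\geq r$ is chosen last, so we may assume that $\mu$ exceeds any given constant. We fix $\eta\leq 1/20$ for which Proposition \ref{lines} holds in $\PP^r$ and, if $r\geq4$, in $\PP^{r-1}$.

For integers $j\geq0$ and $d\geq 2e+j$ we consider the curve of degree $d$
$$Y(d,j):=X\cup T\cup\ell_1\cup\cdots\cup\ell_j.$$
Here $T$ is a general rational curve through $x$ of degree $t=d-e-j$, and the $\ell_i$ are general lines. For $m\geq1$ we have $H^1(\OO_{Y(d,j)}(m))=0$, hence
\begin{equation}\label{expected}
h^0(\cI_{Y(d,j)}(m))\geq E:=N_r(m)-(md+1-g+j).
\end{equation}
When equality holds, we say that the triple $(d,j,E)$ is \emph{attained in degree $m$}.

A tree of rational curves through $x$ can be smoothed keeping $x$ fixed, because $T_{\PP^r}$ is globally generated. To bound the left side of (\ref{expected}) from above, we may therefore replace $T$ by any such tree of degree $t$, and the $\ell_i$ by any lines.

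Proposition \ref{reg} applies both to $X$ and to a general rational curve of degree $e$, so $Y(2e,0)$ is $2\mu$-regular. Let $m_0$ be either $\lceil2\mu/\eta\rceil$ or the next integer. Proposition \ref{lines} provides the start of the induction:
\begin{equation}\label{start}
\mbox{a triple with $t=e$ and $E\leq\textstyle\binom{m_0+1}{2}$ is attained in degree $m_0$.}
\end{equation}

We shall lower $E$ by means of the embedded points which appear when two curves come together, as in \cite{HH}.

\begin{lemma}\label{horace}
Let $Y=Y(d,j)$, let $\Sigma$ be a smooth hypersurface of degree $s\leq2$ containing no component of $Y$, and put $E=h^0(\cI_Y(m-s))$. Let $z_1,\ldots,z_q$ be general points of $\Sigma$, where $q\leq\lceil\sqrt E\,\rceil$. Let $Z=Z_0\cup\lambda_1\cup\cdots\cup\lambda_q\subset\Sigma$ be a curve, where $\lambda_i$ is a line and $z_i\in Z_0\cap\lambda_i$. If $Y'$ is the union of $Y\cup Z_0$ and $q$ general lines, then
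$$h^0(\cI_{Y'}(m))\leq E-q+h^0\bigl(\Sigma,\cI_{Z\cup(Y\cap\Sigma)}(m)\bigr).$$
\end{lemma}

\begin{proof}
Translate each $\lambda_i$ in a direction $v_i$ transverse to $\Sigma$ at $z_i$, and let it return to its position. A limit $F$ of forms vanishing on the moving curve vanishes on $Y\cup Z$. Since $z_i$ stays on $Z_0$, it also satisfies $dF_{z_i}(v_i)=0$. If $F$ is divisible by the equation of $\Sigma$, the quotient therefore vanishes on $Y$ and at each $z_i$.

It remains to check that the $z_i$ impose independent conditions on $H^0(\cI_Y(m-s))$. The number $w_i=h^0(\cI_Y(i))-h^0(\cI_Y(i-1))$ is the dimension of the restriction of $H^0(\cI_Y(i))$ to a general hyperplane, so it increases strictly once it is positive. Hence $E\leq w_{m-s}^2$. The restriction of $H^0(\cI_Y(m-s))$ to $\Sigma$ has dimension at least $w_{m-s}\geq q$, as required.
\end{proof}

\begin{lemma}\label{hyper}
Let $r\geq4$, and suppose that $(d,j,E)$ is attained in degree $m-1$. Let $b,u,q\geq0$ be integers such that
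$$u\leq b+\min(b,j),\quad q\leq\lceil\sqrt E\,\rceil,\quad \mu+2q\leq\eta m,\quad t\geq b+m^2,$$
and assume that
$$\kappa:=N_{r-1}(m)-q(2m+1)-b(m+1)-d+u\geq-m.$$
Put $d^+=d+b+2q$ and $j^+=j+b+2q-u$. Then
$$h^0(\cI_{Y(d^+,j^+)}(m))\leq E-q+\max(\kappa,0).$$
If $\kappa\geq0$, the triple $(d^+,j^+,E-q+\kappa)$ is attained in degree $m$.
\end{lemma}

\begin{proof}
Fix a hyperplane $H$ transverse to $X$ with $x\notin H$. The curve $T$ and the lines $\ell_i$ cut out $t+j$ general points of $H$. For $T$ this is seen from the parametrization $\tau\mapsto x+\sum v_i/(\tau-a_i)$ in the affine space $\PP^r\setminus H$, in which the vectors $v_i$ are arbitrary.

Let $Z\subset H$ consist of $q$ general reducible conics and of $b$ lines. We make $\min(u,b)$ of these lines pass through distinct points of $T\cap H$. If $u>b$, we make $u-b$ of them pass also through distinct points $\ell_i\cap H$. The $b$ lines are then general in $H$, and so are the $t+j-u\geq m^2$ unused points.

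By Remark \ref{union}, the union of $X\cap H$ and the conics is $(\mu+2q)$-regular. The space $W$ of forms of degree $m$ on $H$ vanishing on it thus has dimension $N_{r-1}(m)-e-q(2m+1)$, and
$$\dim W-b(m+1)=\kappa+t+j-u\geq\binom{m+1}{2}.$$
By Proposition \ref{lines}, the $b$ lines impose independent conditions on $W$. The unused points then leave a space of dimension $\max(\kappa,0)$.

We apply Lemma \ref{horace}, taking for $\lambda_i$ one line of each conic. The curve $Y'$ is the union of $X$, a tree of degree $t+u$ through $x$, and $j^+$ lines. This gives the inequality. For the last statement, the right side of (\ref{expected}) for $(d^+,j^+)$ equals $E-q+\kappa$.
\end{proof}

\begin{proposition}\label{exact4}
Let $r\geq4$. There is $m_1=O(\mu)$ such that in every degree $m\geq m_1$ a triple $(d,j,0)$ with $j\leq2m$ is attained.
\end{proposition}

\begin{proof}
We start from (\ref{start}) and apply Lemma \ref{hyper} for $m=m_0+1,m_0+2,\ldots$, always with $\kappa=0$. Thus $E\leq m_0^2$ throughout. As $j\leq d$ and $g\leq m^{r-1}$, equality in (\ref{expected}) gives $d=m^{r-1}/r!+O(m^{r-2})$.

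We take $q=\lceil\eta\sqrt E/8\rceil$, so that $\mu+2q\leq\eta m$. Let $b$ be the largest integer for which the choice $u=b+\min(b,j)$ gives $\kappa\geq0$. For this choice $\kappa<m$, and
$$b=\frac{r-1}{r!}\,m^{r-2}+O(m^{r-3}).$$
We lower $u$ by less than $m$ to make $\kappa=0$.

The step increases $t$ by $u\geq b-m$. Initially $t=e$ is at least a positive constant times $m_0^{r-1}$, so $t$ stays above a positive constant times $m^{r-1}$. Since $r\geq4$ and $\mu$ is large, the condition $t\geq b+m^2$ holds at every step.

Each step lowers $\sqrt E$ by at least $\eta/16$ until $E=0$. It also gives
$$j^+\leq\max(j-b,0)+2m.$$
Initially $E\leq m_0^2$ and $j=O(m_0^{r-1})$. After $O(m_0)$ steps we therefore have $E=0$ and $j\leq2m$, and these conditions persist.
\end{proof}

\section{Rational tails in $\PP^3$}

For space curves we replace the hyperplane by a smooth quadric, following \cite{Hi}. Only about $2m/3$ lines can be added in one step, so the numerical bookkeeping needs more care.

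\begin{lemma}\label{quadric}
Let $r=3$, and suppose that $(d,j,E)$ is attained in degree $m-2$. Let $b,k,q$ be integers such that
$$1\leq b\leq\min(t,m-\mu),\quad -b<k\leq j,\quad 0\leq q\leq\lceil\sqrt E\,\rceil,\quad k+3q\leq2b-2,$$
with $q=0$ if $k<0$. Put $\kappa:=(m+1)^2-mb-2d+k$, $d^+=d+b$ and $j^+=j-k+q$. Then
$$h^0(\cI_{Y(d^+,j^+)}(m))\leq E-q+\max(\kappa,0).$$
If $\kappa\geq0$, the triple $(d^+,j^+,E-q+\kappa)$ is attained in degree $m$.
\end{lemma}

\begin{proof}
Fix a smooth quadric $Q$ transverse to $X$ with $x\notin Q$, and put $Y=Y(d,j)$. The normal bundle of a general rational space curve of degree $t\geq3$ is $\OO_{\PP^1}(2t-1)^{\oplus2}$ (cf. \cite{EV}). So $H^1(N_T(-x-\Delta))=0$ when $\deg\Delta\leq2t-1$. It follows that any $2t-1$ points of $T\cap Q$, together with the $2j$ points on the lines $\ell_i$, are general points of $Q$.

If $k\geq0$, choose one point of $T\cap Q$, one point of $Q$ on each of $k$ of the lines $\ell_i$, and $q$ further general points $z_i\in Q$. Since $k+1+q\leq2(b-q)-1$, a general curve $Z_0$ of type $(1,b-q-1)$ passes through these points. It is smooth and rational. Let $\lambda_i$ be the line of type $(0,1)$ through $z_i$. Then $Z=Z_0\cup\bigcup\lambda_i$ has type $(1,b-1)$.

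If $k<0$, let $Z=Z_0$ consist of $b$ lines of type $(0,1)$. We make $b+k\geq1$ of them pass through points of $T\cap Q$, and take the others general.

In both cases $Z$ misses the unused points of $Y\cap Q$. These consist of $X\cap Q$ and of general points, because at least one point of $T\cap Q$ has been used. From $H^1(\cI_X(\mu))=H^2(\cI_X(\mu-2))=0$ we see that $X\cap Q$ imposes independent conditions on $\OO_Q(\mu,\mu)$. As $b\leq m-\mu$, it does so on $\OO_Q(m)(-Z)$ as well. Counting sections and points gives $h^0(Q,\cI_{Z\cup(Y\cap Q)}(m))=\max(\kappa,0)$.

We conclude by Lemma \ref{horace}. The curve $Y'$ is the union of $X$, a tree of degree $t+b+k-q$ through $x$, and $j^+$ lines. The right side of (\ref{expected}) for $(d^+,j^+)$ is again $E-q+\kappa$.
\end{proof}

\begin{proposition}\label{exact3}
Let $r=3$. There is $m_1=O(\mu)$ such that in every degree $M\geq m_1$ a triple $(d,j,0)$ with $j<M$ is attained.
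\end{proposition}

\begin{proof}
To a triple attained in degree $m$ we associate the number $y=(m^2+6m+11)/6-d$. Equality in (\ref{expected}) then reads
$$j+E=my+g.$$
The fractional part $\xi_m$ of $y$ equals $\frac56,0,\frac12,\frac13,\frac12,0$ for $m\equiv0,1,\ldots,5$ modulo $6$. As $m$ runs through the integers of one parity, $\xi_m-\xi_{m-2}$ runs cyclically through $\frac13,-\frac13,0$.

A step from degree $m-2$ to degree $m$ which changes $y$ into $y+\theta$ has
\begin{equation}\label{step}
b=\frac{2m+4}{3}-\theta,\qquad \kappa=k+2y+m\theta.
\end{equation}
Here $\theta\equiv\xi_m-\xi_{m-2}$ modulo $\mathbb Z$. We shall only use steps with
$$|\theta|\leq1,\qquad -m/2\leq k\leq\min(j,11m/10),\qquad q\leq\min(m/20,\lceil\sqrt E\,\rceil),$$
and with $q=0$ if $k<0$. Each of them increases $t$ by at least $m/7$, so $t\geq m$ throughout. All the hypotheses of Lemma \ref{quadric} are then satisfied.

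We start from (\ref{start}), with $m_0\equiv M$ modulo $2$. There $d=m_0^2/6+O(m_0)$ and $g\leq e\leq m_0^2/1600$. Hence $j=d-2e\geq m_0^2/7$ and $0\leq y\leq m_0-1$.

\smallskip
\noindent\textbf{Step 1: reaching $E=0$.} We keep $\lfloor y\rfloor$ constant, that is, we take $\theta=\xi_m-\xi_{m-2}$. Thus $0\leq y\leq m_0$. We choose
$$k=\max\bigl(-2y-m\theta,\ -\lfloor m/2\rfloor\bigr),$$
so that $\kappa\geq0$ and $k\leq-m\theta\leq m/3$. Each step changes $j$ by $q-k\geq m(\xi_m-\xi_{m-2})$. Summing by parts, we find $j\geq m_0^2/7-m$ in degree $m$. The condition $k\leq j$ therefore holds as long as $m=O(m_0)$.

For $m<20m_0$ we take $q=0$. At the end of this range $E\leq my+g\leq21m_0^2$. For $m\geq20m_0$ we have $2y\leq m/10$, so $k=-2y-m\theta$ and $\kappa=0$. Moreover $k\geq0$ at every third step, namely when $\theta=-\frac13$. At these steps we take $q=\min(m_0,\lceil\sqrt E\,\rceil)$, and at the others $q=0$. Every third step thus lowers $E$ by $m_0$ or lowers $\sqrt E$ by at least $\frac12$. We reach $E=0$ in a degree $m$ with $20m_0\leq m=O(m_0)$.

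\smallskip
\noindent\textbf{Step 2: lowering $j$.} From now on $q=0$ and $k=-2y-m\theta$, so that $E$ remains zero. Let $\xi$ be the least value of $\xi_m$ for $m\equiv M$ modulo $2$. Let $z$ be the least integer such that $M(z+\xi)+g\geq0$. Then $-m_0\leq z\leq0$.

We take $\theta=-1$ whenever $\xi_m=\xi_{m-2}$ and $\lfloor y\rfloor>z$, and $\theta=\xi_m-\xi_{m-2}$ otherwise. Since $|2y|\leq m/10$, we have $-m/2\leq k\leq11m/10$. The condition $k\leq j$ says that $m(y+\theta)+g\geq0$. It holds for $m\leq M$ because $y+\theta\geq z+\xi$.

After $O(m_0)$ steps we have $\lfloor y\rfloor=z$, and we choose $m_1$ so that this happens before degree $M-2$. We then arrive in degree $M$ with $j=M(z+\xi_M)+g$. If $\xi_M=\xi$, this is less than $M$ by the choice of $z$. Otherwise $\xi_M=\xi+\frac13$, the last step has $\theta=\frac13$, and $j<4M/3$. If $j\geq M$, we replace this last step by the one with $\theta=-\frac23$, which is allowed and lowers $j$ by $M$.
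\end{proof}

\section{Projections of maximal rank}

One more step attaches the remaining lines to the rational tail.

\begin{proof}[Proof of Theorem \ref{tail}]
Put $d_m=\lfloor(N_r(m)-1+g)/m\rfloor$. For $m\geq\mu$ we have
$$d_m=\frac{m^{r-1}}{r!}+O(m^{r-2}),\qquad d_m-d_{m-1}=\frac{r-1}{r!}\,m^{r-2}+O(m^{r-3}).$$
We claim that there is $m_2=O(\mu)$ such that, for $m\geq m_2$ and $d_{m-1}<d\leq d_m+1$,
\begin{equation}\label{claim}
h^0(\cI_{Y(d,0)}(m))=\max\{0,N_r(m)-(md+1-g)\}.
\end{equation}

Set $s=1$ and $b_0=2m$ if $r\geq4$. Set $s=2$ and $b_0=m/2$ if $r=3$. Let $(d',j,0)$ be the triple attained in degree $m-s$ which is given by Proposition \ref{exact4} or \ref{exact3}. Then $d_{m-s}-2\leq d'\leq d_{m-s}$. We take $m_2$ large enough that $e\leq m^{r-1}/(2\,r!)$. The conditions on $t$ in Lemmas \ref{hyper} and \ref{quadric} are then satisfied below.

Suppose first that $b:=d-d'\geq b_0$. We apply Lemma \ref{hyper} with $q=0$ and $u=b+j$, or Lemma \ref{quadric} with $q=0$ and $k=j$. In both cases $j^+=0$ and $\kappa=N_r(m)-(md+1-g)\geq-m$, so (\ref{claim}) follows. This covers $d=d_m$. Increasing $m_2$ by $s$, we may thus assume that a triple $(d_{m-s},0,E)$ is attained in degree $m-s$.

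If $d-d'<b_0$, we start from that triple instead. We take $b=d-d_{m-s}$ and $q=0$, with $u=b$ or $k=0$ respectively. As $1\leq b<b_0$, we find
$$\kappa\geq\frac{r-1}{r!}\,m^{r-1}-O(m^{r-2})\ \mbox{ if }r\geq4,\qquad \kappa\geq \frac{m^2}6-O(m)\ \mbox{ if }r=3.$$
So $\kappa\geq0$, and (\ref{claim}) follows again.

Now let $d>d_{m_2}$, and choose $m>m_2$ with $d_{m-1}<d\leq d_m$. By (\ref{claim}), the restriction map of $Y=Y(d,0)$ is surjective in degree $m$. Since $H^1(\OO_Y(m-1))=0$, the curve $Y$ is $(m+1)$-regular, and the map is surjective in all higher degrees.

By (\ref{claim}) in degree $m-1$, the curve $Y(d_{m-1}+1,0)$ lies on no hypersurface of degree $m-1$. Attaching lines to its rational component, we see that the same is true of $Y$. Hence $Y$ has maximal rank. Finally $d_{m_2}=O(\mu^{r-1})=O(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $e=4g+e_0$ and $t=d-e$. For a suitable $c(r)$ we have $t\geq c_0e$. Fix $p\in C$, let $X$ be the general projection of $(C,L(-tp))$, and let $x$ be the image of $p$. By Theorem \ref{tail}, the union of $X$ with a general rational curve $T$ of degree $t$ through $x$ has maximal rank.

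Let $\mathcal C$ be the blow-up of $C\times\mathbb A^1$ at $(p,0)$, with exceptional curve $\Delta$. Let $\mathcal L$ be the pull-back of $L$ twisted by $-t\Delta$. Over a nonzero point of $\mathbb A^1$ the fibre of $(\mathcal C,\mathcal L)$ is $(C,L)$. Over $0$ it is $C\cup_p\Delta$, with the line bundles $L(-tp)$ and $\OO_{\PP^1}(t)$ on the two components. We identify this fibre with $(X\cup T,\OO(1))$.

All positive powers of $\mathcal L$ are nonspecial on every fibre. So the $r+1$ sections defining $X\cup T\subset\PP^r$ extend to nearby fibres, and the spaces of sections of $\mathcal L^m$ form vector bundles. By semicontinuity, general sections $f_0,\ldots,f_r$ of $L$ give a map $S_m\to H^0(L^m)$ of maximal rank in any given degree $m$. As above, only the two degrees on either side of the passage from injectivity to surjectivity need to be considered.
\end{proof}

\begin{remark}\label{scroll}
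Projective normality alone does not imply maximal rank. Let $\Sigma\subset\PP^n$, with $n\geq4$, be a smooth rational normal surface scroll, and let $C$ be its section by a general hypersurface of degree at least $n$. Then $C$ is projectively normal. Its general projection to $\PP^3$ lies on a surface of degree $n-1$. The restriction map in that degree factors through $H^0(\OO_\Sigma(n-1))\cong H^0(\OO_C(n-1))$. It is not surjective, because the projection of $\Sigma$ to $\PP^3$ is not an embedding.
\end{remark}

The size of $c(r)$ comes from the constant factors lost in Propositions \ref{reg} and \ref{lines} and in the induction. Our arguments do not decide whether these losses can be avoided.

\begin{question}\label{sharp}
Fix $r\geq3$. Does the conclusion of Theorem \ref{main} hold for all $d\geq2g+1$, apart from finitely many pairs $(d,g)$?
\end{question}

\end{document}
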